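\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\RR{\mathbb R}\def\ZZ{\mathbb Z}\def\EE{\mathbb E}\def\PP{\mathbb P}
\def\calF{\mathcal F}\def\calN{\mathcal N}\def\calC{\mathcal C}\def\calT{\mathcal T}
\def\pa{\partial}\def\eps{\varepsilon}\def\gW{\widehat{\nabla W}}\def\un{\mathbf 1}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Differentiability after blow-up and convergence beyond order $1/2$\\ for the aggregation equation with pointy potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
With a potential such as $|x|$ or $1-e^{-|x|}$, solutions of the aggregation equation form Dirac masses in finite time, and the flow is not differentiable. We prove that the integral of a smooth function against the solution is nevertheless a $C^{1,\gamma}$ function of the initial measure, at all times and in every dimension, with an absolute exponent $\gamma>0$. The same argument shows that upwind type schemes converge at order $(1+\gamma)/2$ against smooth test functions, for all measure data with finite second moment. This goes beyond the order $1/2$ known in Wasserstein distance. The main tool is a self-improving estimate for the degenerate nonlocal adjoint system. In dimension one, and in any dimension for singularities $|x|^\alpha$ with $6/5\le\alpha<2$, we also prove stability in Zolotarev distance and reach the optimal order $1$.
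\end{abstract}

\section{Introduction}

We study how measure solutions of the aggregation equation
\begin{equation}\label{eq}
\pa_t\rho=\dv\big((\nabla W*\rho)\rho\big),\qquad t>0,\quad x\in\RR^d,\qquad \rho(0)=\rho^{ini},
\end{equation}
respond to perturbations after blow-up, and how accurately they can be computed. The equation models granular media, swarms and bacterial chemotaxis, see \cite{CDFLS,JV} and the references there. For the attractive potentials considered here, smooth solutions may blow up in finite time \cite{BCL}. They have a unique continuation as probability measures \cite{CDFLS,CJLV} when $W$ is \emph{pointy}, that is:
\begin{itemize}
\item[\bf(A0)] $W$ is even and vanishes at the origin;
\item[\bf(A1)] $W-\frac\lambda2|x|^2$ is convex for some $\lambda\le0$;
\item[\bf(A2)] $W$ is $C^1$ away from the origin;
\item[\bf(A3)] $|\nabla W|\le w_\infty$ for some constant $w_\infty$.
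\end{itemize}
We further prescribe the form of the singularity:
\begin{itemize}
\item[\bf(A4)] $W=\kappa\,\vartheta(x)|x|^\alpha+W_0$, where $\kappa>0$, $1\le\alpha<2$, $\vartheta\in C_c^\infty$ is radial and equals $1$ near the origin, and $\nabla W_0$, $D^2W_0$, $(1+|x|)D^3W_0$ belong to $L^\infty$.
\end{itemize}
The model potentials $|x|$ and $1-e^{-|x|}$ correspond to $\alpha=1$.

Delarue, Lagouti\`ere and Vauchelet \cite{DLV} proved under {\bf(A0)--(A3)} that an upwind scheme converges at order $1/2$ in the quadratic Wasserstein distance $d_W$, and gave numerical evidence that this is sharp. Square root rates also hold for vanishing viscosity \cite{LST} and for a one-dimensional relaxation limit \cite{FLTV}. Other finite volume schemes are shown to converge in \cite{CFS,HST}. Better rates are available when the solution has additional regularity, see for instance \cite{CB} and, for related equations, \cite{CGS}.

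The exponent $1/2$ reflects the fluctuations of the Markov chain underlying the scheme \cite{DL}. These fluctuations are centered, so one expects them to cancel in the quantities $\int\varphi\,d\rho$ that are actually measured, as in the distinction between strong and weak errors for stochastic differential equations \cite{TT}. Lipschitz stability in $d_W$ cannot detect such a cancellation: one needs to \emph{linearize} the equation. Differentiability with respect to the initial measure is known for smooth interactions \cite{BLPR}, and for H\"older interactions with nondegenerate noise \cite{CF}. When $d=1$ and $W=|x|$, equation \eqref{eq} reduces to the Burgers equation, for which one has differentiability through shocks \cite{BJ,BG,Ulbrich} and first order estimates in the $Lip'$ norm \cite{NT}. We know of no counterpart of these results after blow-up when $d\ge2$.

We prove that, for $\alpha=1$, the map $\rho^{ini}\mapsto\int\varphi\,d\rho(T)$ is of class $C^{1,\gamma}$, and that the scheme of \cite{DLV} has weak order at least $(1+\gamma)/2$. Nothing is assumed about the number or the geometry of the singularities. If $d=\alpha=1$, or if $\alpha\ge6/5$ and $d$ is arbitrary, we obtain order $1$. Our exponent $\gamma$ is very small, and we do not know whether order $1$ holds for $\alpha=1$ and $d\ge2$. The range $1<\alpha<6/5$ is not treated.

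The difficulty for $\alpha=1$ lies in the adjoint equation. It is a nonlocal system whose kernel $D^2W$ has size $1/|x|$, is degenerate in the radial direction, and is integrated against an arbitrary measure. We combine two observations. First, strong interaction at a given scale forces the mass at that scale to grow. This produces a modulus of continuity which is preserved by a suitably truncated adjoint equation. Second, the error due to the truncation is absorbed by the dissipation after averaging over the truncation level. The averaging device is borrowed from the Lipschitz truncation method of Lewis \cite{Lewis}, and the conclusion is in the spirit of the self-improving estimates of \cite{KMS,Meyers}. Preserved moduli of continuity for nonlocal equations appear in \cite{KNV}.

Section \ref{sec:main} contains the statements, and Section \ref{sec:num} the properties of the scheme. The adjoint equation is studied in Section \ref{sec:adj}, and the main results are proved in Section \ref{sec:order}. Simplicial meshes are considered in Section \ref{sec:mesh}. Section \ref{sec:ex} gives two examples, one of which shows that {\bf(A0)--(A3)} alone allow no weak order above $1/2$.

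\section{Notations and main results}\label{sec:main}

\subsection{Notations}

We write $\mathcal P_2(\RR^d)$ for the probability measures with finite second moment, and represent them as laws of elements of $L^2=L^2(\Omega,\PP;\RR^d)$. The inner product and norm of this space are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$. For a matrix, $|\cdot|$ is the operator norm.

For $f\in L^2$, let $[f]$ be the function on $\Omega\times\Omega$ equal to the value of $f$ at the first variable minus its value at the second. Expectation on $\Omega$ or $\Omega\times\Omega$ is denoted by $\EE$, and expectation in the second variable by $\EE'$. If $G$ changes sign when the variables are exchanged, then
\begin{equation}\label{sym}
\langle\EE'G,f\rangle=\tfrac12\EE\big(G\cdot[f]\big),\qquad\text{and also}\qquad \EE|[f]|^2\le2\|f\|^2.
\end{equation}
A \emph{test function} is a function $\varphi\in C^2(\RR^d)$ with $|\nabla\varphi|\le1$ and $|D^2\varphi|\le1$. For $\mu,\nu\in\mathcal P_2(\RR^d)$ with the same center of mass, the Zolotarev distance \cite{Zol} is
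\[
d_Z(\mu,\nu)=\sup\Big\{\int\varphi\,d(\mu-\nu):\ \varphi\in C^2,\ \nabla\varphi\text{ bounded},\ |D^2\varphi|\le1\Big\}.
\]

\subsection{The flow}

Let $\gW$ equal $\nabla W$ away from the origin and vanish at the origin. We use the well-posedness theory in Lagrangian form.

\begin{theorem}[\cite{CDFLS,CJLV,DLV}]\label{th:flow}
Assume {\bf(A0)--(A3)}. For $X_0\in L^2$ with law $\rho^{ini}$, there is a unique Lipschitz curve $X:[0,\infty)\to L^2$ such that
\begin{equation}\label{flow}
\pa_tX=-\EE'\,\gW([X])\quad\text{for a.e. }t,\qquad X(0)=X_0.
\end{equation}
The variable $X(t)$ is a function of $X_0$, and its law $\rho(t)$ is the solution of \eqref{eq}. The map $X_0\mapsto X(t)$ is $e^{|\lambda|t}$-Lipschitz. If $X_0$ takes finitely many values, $X$ describes finitely many particles which stick together when they collide.
\end{theorem}

\subsection{Main results}

Regularity with respect to the measure is understood in the sense of Lions, that is, through the variable $X_0$.

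\begin{theorem}\label{th:diff}
There is an absolute constant $\gamma\in(0,1)$ with the following property. Assume {\bf(A0)--(A4)} with $\alpha=1$. For $T>0$ and a test function $\varphi$, let
\[
U(X_0)=\EE\varphi(X(T))=\int\varphi\,d\rho(T).
\]
Then $U$ is Fr\'echet differentiable on $L^2$, $DU(X_0)$ is a function of $X_0$, and
\[
\|DU(X_0)-DU(X_0')\|\le C\|X_0-X_0'\|^\gamma,\qquad X_0,X_0'\in L^2,
\]
where $C$ depends only on $W$ and $T$.
\end{theorem}

The proof identifies $DU(X_0)$ as the limit, as $\sigma\to0$, of the adjoint states $p^\sigma(0)$ defined in \eqref{psigma}.

We now recall the scheme of \cite{DLV}. Consider a Cartesian grid with steps $\Delta x_i$, nodes $x_J=(J_i\Delta x_i)_i$ for $J\in\ZZ^d$, and cells $C_J$ centered at the nodes. Set $\Delta x=\max_i\Delta x_i$, $t^n=n\Delta t$, $\rho^0_J=\rho^{ini}(C_J)$, $a_J^n=-\sum_K\rho_K^n\gW(x_J-x_K)$, and
\begin{equation}\label{scheme}
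\rho_J^{n+1}=\rho_J^n-\sum_{i=1}^d\frac{\Delta t}{\Delta x_i}\Big(|a^n_{J,i}|\rho_J^n-(a^n_{J+e_i,i})^-\rho^n_{J+e_i}-(a^n_{J-e_i,i})^+\rho^n_{J-e_i}\Big).
\end{equation}
The numerical solution is $\rho^n_{\Delta x}=\sum_J\rho_J^n\delta_{x_J}$. We assume that $\Delta x\le1$ and that
\begin{equation}\label{CFL}
w_\infty\sum_{i=1}^d\frac{\Delta t}{\Delta x_i}<\frac12.
\end{equation}

\begin{theorem}\label{th:order}
Assume {\bf(A0)--(A4)} and \eqref{CFL}. Let $\rho^{ini}\in\mathcal P_2(\RR^d)$, let $\varphi$ be a test function, and let $t^n\le T$.

(i) If $\alpha=1$, then, with $C$ depending only on $W$, $d$ and $T$,
\[
\Big|\int\varphi\,d\big(\rho^n_{\Delta x}-\rho(t^n)\big)\Big|\le C\Delta x^{(1+\gamma)/2}.
\]

(ii) If $d=\alpha=1$, or if $d\ge1$ and $6/5\le\alpha<2$, then
\[
\Big|\int\varphi\,d\big(\rho^n_{\Delta x}-\rho(t^n)\big)\Big|\le C\Delta x,
\]
where $C$ also depends on the variance of $\rho^{ini}$. Moreover there is $\Lambda=\Lambda(W)$ such that any two solutions with the same center of mass satisfy
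\begin{equation}\label{zol}
d_Z\big(\rho(t),\rho'(t)\big)\le e^{\Lambda t}d_Z\big(\rho(0),\rho'(0)\big),\qquad t\ge0.
\end{equation}
\end{theorem}

The order in (ii) is optimal, as one sees from a single Dirac mass at distance $\Delta x/3$ from the nearest node. Two other classical approximations benefit from the same improvement.

\begin{corollary}\label{cor}
Let $\beta=\gamma$ in case (i) and $\beta=1$ in case (ii). Against test functions and on $[0,T]$:

(a) the sticky particle method, started by placing the mass of each cell at its barycenter, has error $O(\Delta x^{1+\beta})$;

(b) adding a viscosity $\nu\Delta\rho$ to \eqref{eq} produces an error $O(\nu^{(1+\beta)/2})$ as $\nu\to0$.
\end{corollary}

\section{Numerical approximation}\label{sec:num}

\subsection{Properties of the scheme}

Let $T=N\Delta t$, let $(\calF_n)_{0\le n\le N}$ be a filtration, and let $X_0\in L^2$ be $\calF_0$-measurable. An adapted sequence $(Y_n)$ in $L^2$ is an \emph{approximate flow of size $h$} if
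\begin{gather}
Y_{n+1}=Y_n+\Delta t\,a_n+\zeta_{n+1},\qquad a_n=-\EE'\,\gW([Y_n]),\qquad\EE(\zeta_{n+1}\mid\calF_n)=0,\label{approx}\\
\|Y_0-X_0\|^2+\sum_{n=1}^N\|\zeta_n\|^2+\Delta t<h.\notag
\end{gather}
The next lemma is the Markov chain representation of \cite{DL,DLV}.

\begin{lemma}\label{lem:chain}
Assume {\bf(A0)--(A3)} and \eqref{CFL}. There are $X_0$ with law $\rho^{ini}$ and an approximate flow of size $C\Delta x$ such that $Y_n$ has law $\rho^n_{\Delta x}$ and $|Y_0-X_0|\le\sqrt d\,\Delta x$.
\end{lemma}

\begin{proof}
Let $Y_0$ be the center of the cell containing $X_0$. From $x_J$, let the chain jump to $x_{J\pm e_i}$ with probability $(a^n_{J,i})^\pm\Delta t/\Delta x_i$, and stay otherwise. By induction and \eqref{scheme}, its law is $\rho^n_{\Delta x}$. A jump has conditional mean $\Delta t\,a^n_J$ and conditional second moment at most $d\,w_\infty\Delta x\Delta t$. Finally $\Delta t\le\Delta x/w_\infty$.
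\end{proof}

\subsection{Strong error and dissipation}

From here to the end of Subsection \ref{ss:proof1} we take $\alpha=1$. After a change of time scale, $\kappa=1$, and we write
\[
W=|x|+V,\qquad\gW=K+\nabla V,\qquad K(z)=z/|z|,\quad K(0)=0,
\]
where $|\nabla V|$, $|D^2V|$ and the Lipschitz constant of $D^2V$ are at most $L$. The letter $C$ denotes constants depending on $L$ and on an upper bound for $T$. The symbol $\lesssim$ is reserved for \emph{absolute} constants.

Given an approximate flow of size $h$, set, for $t\in[t^n,t^{n+1})$,
\begin{gather*}
\xi=Y_n+(t-t^n)a_n-X(t),\qquad z=[X(t)],\qquad r=|z|,\qquad\tilde z=[Y_n],\\
F=K(\tilde z)-K(z),\qquad\Gamma=F\cdot(\tilde z-z)+h,
\end{gather*}
and $\xi(T)=Y_N-X(T)$. Then
\begin{equation}\label{coco}
\big|[\xi]-(\tilde z-z)\big|\le Ch,\qquad F\cdot(\tilde z-z)\ge\tfrac12(|z|+|\tilde z|)|F|^2.
\end{equation}
The second inequality is an identity when $z,\tilde z\ne0$, and is obvious otherwise. The following is the estimate of \cite{DLV}, in which we keep the dissipation.

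\begin{lemma}\label{lem:strong}
We have $\sup_{t\le T}\|\xi(t)\|^2+\int_0^T\EE\Gamma\,dt\le Ch$.
\end{lemma}

\begin{proof}
Between the times $t^n$, $\pa_t\xi=-\EE'(F+\nabla V(\tilde z)-\nabla V(z))$. By \eqref{sym} and the first part of \eqref{coco},
$\frac d{dt}\|\xi\|^2+\EE\Gamma\le C\|\xi\|^2+Ch$. At time $t^n$, $\xi$ jumps by $\zeta_n$, which is orthogonal to $\xi(t^n-)$. Since $\Gamma\ge0$, Gronwall's lemma concludes.
\end{proof}

\section{Regularity for the adjoint equation}\label{sec:adj}

In this section $X_0$ takes finitely many values, so the trajectories are $C^1$ outside finitely many collision times. No constant depends on the number of particles.

\subsection{A modulus of continuity adapted to the flow}

We use the rescaled positions $e^{-Lt}X(t)$, whose law is denoted by $\hat\rho$. The letters $x,x',y,y'$ stand for rescaled positions, and time is omitted from the notation. Put
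\[
m(x,R)=\hat\rho\{y:0<|y-x|\le R\},\qquad
\mu(x,R)=R^2+\int\Big(1+\frac{|y-x|}R\Big)^{-2}\hat\rho(dy).
\]
The ratio $m(x,R)/R$ measures the strength of the interaction at scale $R$.

\begin{lemma}\label{lem:mass}
Along a particle trajectory, outside collision times and for $0<R\le1$,
\[
\frac d{dt}\log\mu(x,R)\ge\max\Big\{0,\ e^{-Lt}\,\frac{m(x,R)}{8R}-\frac12\Big\}.
\]
Moreover, the rescaled distance between two particles is nonincreasing.
\end{lemma}

\begin{proof}
Write $m(u)=m(x,u)$, $m_0=\hat\rho\{x\}$ and $e_y=K(y-x)$. By \eqref{flow}, for $y\ne x$,
\[
\frac d{dt}|y-x|\le-e^{-Lt}c(y),\qquad c(y)=\int e_y\cdot\big(K(y-y')+e_{y'}\big)\hat\rho(dy').
\]
The integrand is nonnegative because $K$ is monotone. This proves the last claim and the monotonicity of $\mu$.

For $y,y'\ne x$ we have $(e_y-e_{y'})\cdot(y-y')=(|y-x|+|y'-x|)(1-e_y\cdot e_{y'})$, hence
$(e_y-e_{y'})\cdot K(y-y')\ge1-e_y\cdot e_{y'}$. Let $S_u=\{0<|y-x|\le u\}$. Restricting $y'$ to $S_u\cup\{x\}$ and symmetrizing in $(y,y')$, we obtain
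\[
\int_{S_u}c\,d\hat\rho\ge m(u)m_0+\frac12m(u)^2+\frac12\Big|\int_{S_u}e_y\,\hat\rho(dy)\Big|^2\ge\frac12m(u)\big(m(u)+m_0\big).
\]
Let $f(u)=(1+u/R)^{-2}$ and $\pi(du)=-f'(u)du$, a probability measure on $(0,\infty)$. Then $\mu-R^2=\int(m+m_0)d\pi$, and
\[
e^{Lt}\frac{d\mu}{dt}\ge\int_0^\infty f''(u)\int_{S_u}c\,d\hat\rho\,du\ge\frac3{2R}\int\frac{m(m+m_0)}{1+u/R}\,d\pi.
\]
Since $m$ is nondecreasing, $\int m(1+u/R)^{-1}d\pi\ge m(R)/12$ and $\int m\,d\pi\ge m(R)/4$. As $\int(1+u/R)d\pi=2$, the Cauchy--Schwarz inequality gives
$\int m^2(1+u/R)^{-1}d\pi\ge\frac18m(R)\int m\,d\pi$. Therefore $e^{Lt}\frac{d\mu}{dt}\ge m(R)(\mu-R^2)/(8R)$. We conclude with $Rm(R)\le4\mu$.
\end{proof}

For $0<R\le1$ define $g(x,R)=R^{3/4}\mu(x,R)^{-1/16}$, and let $g(x,0)=0$. We have $R^2\le\mu\le2$, $0\le R\pa_R\mu\le2\mu$ and $R|\nabla_x\mu|\le2\mu$. Hence
\begin{equation}\label{harnack}
\tfrac12R^{3/4}\le g\le R^{5/8},\qquad\tfrac58\le R\pa_R\log g\le\tfrac34,\qquad R|\nabla_x\log g|\le\tfrac18.
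\end{equation}
With $\ell=|x-x'|$, set
\[
\omega(x,x')=\int_0^1\Big(1\wedge\frac\ell R\Big)\big(g(x,R)+g(x',R)\big)\frac{dR}R,\qquad
\bar\omega(x,x')=g(x,\ell\wedge1)+g(x',\ell\wedge1).
\]
Splitting the integral at $\ell\wedge1$ and using \eqref{harnack}, we find
\begin{equation}\label{omega}
\ell\wedge1\le\bar\omega\le\omega\le6\bar\omega\le12(\ell\wedge1)^{5/8},\qquad\bar\omega(x,x')\lesssim g(x,\ell\wedge1).
\end{equation}
By Lemma \ref{lem:mass}, $\omega$ is nonincreasing along pairs of trajectories. More precisely, if $x\ne x'$,
\begin{equation}\label{gain}
-\frac d{dt}\omega(x,x')\ge\frac{e^{-Lt}}{128}\big(I(x)+I(x')\big)-\frac{\omega(x,x')}{32},\qquad
I(x)=\int_0^1\Big(1\wedge\frac\ell R\Big)g(x,R)\,m(x,R)\frac{dR}{R^2}.
\end{equation}

\subsection{A maximum principle for the truncated operator}

Let $\Pi_z$ be the orthogonal projection onto $z^\perp$, so that $DK(z)=\Pi_z/|z|$. For $0<\sigma\le1$ put
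\[
\chi(u)=1\wedge(u-1)^+,\qquad b(r)=\chi(r/\sigma)/r,\qquad A_\sigma(z)=b(|z|)\Pi_z,
\]
with $b(0)=0$. Let $P_k$ be the projection onto the closed ball of radius $k$ centered at $0$.

Two constants $\theta\in(0,1)$ and $\Lambda_0$ will be fixed below. For a level $\tau\ge1$, let $\tau_t=\tau e^{\Lambda_0(T-t)}$, and let $\calC_\tau(t)$ be the set of functions $q$ of $X_0$ such that $|[q]|\le\tau_t\,\omega$ for all pairs of particles at time $t$. This closed convex set decreases with $t$, and its elements are functions of the position at time $t$. For $q\in\calC_\tau(t)$ define
\[
\calT=b(r)\,P_{\theta\tau_t\bar\omega}\big(\Pi_z[q]\big),\qquad G=\EE'\big(\calT+D^2V(z)[q]\big).
\]

\begin{lemma}\label{lem:max}
There are an absolute constant $\theta$ and a constant $\Lambda_0(L,T)$ such that, if $t\in(0,T)$ is not a collision time and $q\in\calC_\tau(t)$, then $q-\eps G\in\calC_\tau(t-\eps)$ for all small $\eps>0$.
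\end{lemma}

\begin{proof}
By homogeneity take $\tau_t=1$. There are finitely many constraints, and particles which have merged share the same values of $q$ and $G$. It is thus enough to consider $x\neq x'$ with $q(x)-q(x')=\omega\,\mathbf n$, where $|\mathbf n|=1$ and $\omega=\omega(x,x')$, and to prove
\begin{equation}\label{goal}
-\mathbf n\cdot\big(G(x)-G(x')\big)<\Lambda_0\omega-\frac{d\omega}{dt}.
\end{equation}

{\bf 1st step.} Let $\ell=|x-x'|$, $R_y=|x-y|\wedge1$ and $R'_y=|x'-y|\wedge1$. Set
\[
s(x,y)=\Big(1\wedge\frac\ell{R_y}\Big)\frac{\bar\omega(x,y)}{|x-y|}\,\un_{y\ne x},
\]
and define $s(x',y)$ likewise. If $0<|x-y|\le1/2$, then by \eqref{harnack}--\eqref{omega},
$s(x,y)\lesssim\int_{R_y}^{2R_y}(1\wedge\ell/R)g(x,R)R^{-2}dR$. Otherwise $s(x,y)\lesssim\ell\wedge1$. By Fubini's theorem,
\begin{equation}\label{sbound}
\int s(x,y)\hat\rho(dy)\lesssim I(x)+\omega.
\end{equation}

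{\bf 2nd step.} We claim that, for any $M\ge2$ and any particle $y$,
\begin{equation}\label{claim}
-\mathbf n\cdot\big(\calT(x,y)-\calT(x',y)\big)\lesssim e^{-Lt}\big(\theta M+M^{-1/4}\big)\big(s(x,y)+s(x',y)\big).
\end{equation}
If $R_y\wedge R'_y\le M\ell$, then $R_y,R'_y\le(M+1)\ell$. In this case \eqref{claim} follows from the bound $|\calT(x,y)|\le e^{-Lt}\theta\bar\omega(x,y)/|x-y|$ and its analogue at $x'$.

Suppose that $R_y,R_y'>M\ell$, and put $\delta=\ell/R_y$, $D=\bar\omega(x,y)$. Write $\calT(x,y)=b\,\Pi P_k(\Pi v)$, with $v=q(x)-q(y)$ and $k=\theta D$, and use primes for the corresponding quantities at $(x',y)$. By \eqref{harnack}--\eqref{omega},
\[
b\le\frac{e^{-Lt}}{|x-y|},\quad|b-b'|\lesssim\frac{\delta e^{-Lt}}{|x-y|},\quad|\Pi-\Pi'|\lesssim\delta,\quad|k-k'|\lesssim\delta k,\quad|v'|\lesssim D.
\]
Hence $|\calT(x',y)-b\,\Pi P_k(\Pi'v')|\lesssim e^{-Lt}\theta s(x,y)$. Let $u=P_k(\Pi v)-P_k(\Pi'v')$. As $P_k$ is the projection onto a convex set, $u\cdot(\Pi v-\Pi'v')\ge|u|^2$. Since $v-v'=\omega\mathbf n$,
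\[
-\omega\,\mathbf n\cdot\Pi u\le-|u|^2+|u|\,|(\Pi-\Pi')v'|\lesssim\delta^2D^2.
\]
So $-b\,\mathbf n\cdot\Pi u\lesssim e^{-Lt}(\delta D/\omega)s(x,y)$. Finally,
\[
\frac{\delta D}\omega\lesssim\frac\ell{R_y}\,\frac{g(x,R_y)}{g(x,\ell)}\le\Big(\frac\ell{R_y}\Big)^{1/4}\le M^{-1/4},
\]
which proves \eqref{claim}.

{\bf 3rd step.} Choose $M$ large and then $\theta$ small, both absolute. By \eqref{sbound}--\eqref{claim}, the contribution of $\calT$ to the left side of \eqref{goal} is then at most $\frac1{128}e^{-Lt}(I(x)+I(x')+\omega)$. By \eqref{omega}, the contribution of $V$ is at most $L\omega+12L\min(2,e^{LT}\ell)\le C\omega$. In view of \eqref{gain}, inequality \eqref{goal} holds with $\Lambda_0=C+1$.
\end{proof}

\subsection{Decay of the dissipation at small scales}

We need to let the coefficients of the adjoint equation be almost arbitrary on close pairs and on a set of rare pairs. Let $\calN_t\subset\Omega\times\Omega$, and let $B_t$ be a uniformly bounded field of nonnegative symmetric matrices on $\Omega\times\Omega$. Both are invariant under exchange of the variables, jointly measurable in time and space, and $\calF_n\otimes\calF_n$-measurable for $t\in[t^n,t^{n+1})$. We call $(\calN,B)$ \emph{admissible} if
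\begin{equation}\label{adm}
\EE\un_{\calN_t}\le C\sigma^8,\qquad|B_t|\le2(1+1/r),\qquad B_t=0\ \text{ outside }\{r<2\sigma\}\cup\calN_t.
\end{equation}
The associated adjoint state is the right-continuous adapted curve $p$ in $L^2$ defined backward in time by
\begin{equation}\label{adj}
\begin{gathered}
\pa_tp=\EE'\Big(\big(\un_{\calN^c}A_\sigma(z)+B+D^2V(z)\big)[p]\Big)\quad\text{on }(t^n,t^{n+1}),\\
p(t^n-)=\EE\big(p(t^n)\mid\calF_{n-1}\big),\qquad p(T)=\nabla\varphi(X(T)).
\end{gathered}
\end{equation}
This is a linear differential equation with bounded operators. By \eqref{sym} and Gronwall's lemma,
\begin{equation}\label{energy}
\sup_t\|p(t)\|^2+\int_0^T\EE\big(\un_{\calN^c}b(r)|\Pi_z[p]|^2\big)dt\le C.
\end{equation}
The next estimate is the core of the paper.

\begin{proposition}\label{prop:key}
There is an absolute constant $\eta\in(0,1)$ such that, for admissible $(\calN,B)$ and $\sigma$ below an absolute threshold,
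\[
\mathcal D:=\sum_{n=1}^N\|p(t^n)-p(t^n-)\|^2+\int_0^T\EE\big([p]\cdot B[p]\big)dt\le C\sigma^{\eta/16}.
\]
\end{proposition}

\begin{proof}
{\bf 1st step.} Dividing $\varphi$ by $2e^{LT}$, we may assume by \eqref{omega} that $p(T)\in\calC_\tau(T)$ for all $\tau\ge1$. Let $f(t)$ be the squared distance in $L^2$ from $p(t)$ to $\calC_\tau(t)$, and let $q$ be the nearest point. Then $f(T)=0$. Since $\calC_\tau(t)$ decreases with $t$ and consists of $\calF_0$-measurable functions,
\[
f(t^n)-f(t^n-)\ge\|p(t^n)-p(t^n-)\|^2.
\]
On $[t^n,t^{n+1})$, $f$ is the sum of a Lipschitz function and a nondecreasing one. Its increments therefore dominate the integral of its a.e.\ derivative.

By Lemma \ref{lem:max}, $f(t-\eps)\le\|p(t-\eps)-q+\eps G\|^2$. Thus, for a.e.\ $t$,
\[
f'\ge2\langle p-q,\pa_tp-G\rangle\ge\EE\Big(\big(\un_{\calN^c}A_\sigma[p]+B[p]-\calT\big)\cdot[p-q]\Big)-2Lf.
\]
By \eqref{omega} and \eqref{adm}, $[q]\cdot B[q]\le C\tau^2(r\wedge1)^{1/4}$, and so
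\[
\EE\big(B[p]\cdot[p-q]\big)\ge\tfrac12\EE\big([p]\cdot B[p]\big)-C\tau^2\sigma^{1/4}.
\]
Moreover $|\calT|\le C\tau/\sigma$, which gives $\EE(\un_\calN|\calT||[p-q]|)\le f+C\tau^2\sigma^6$.

{\bf 2nd step.} On $\calN^c\cap\{r>0\}$ put $u=\Pi_z[p]$, $v=\Pi_z[q]$, $k=\theta\tau_t\bar\omega$ and $\Theta=6/\theta$, so that $|v|\le\Theta k$. The remaining integrand is $b(r)(u-P_kv)\cdot(u-v)$. We have
\[
(u-P_kv)\cdot(u-v)\ge H_\tau:=(|u|-k)^+\,(|u|-\Theta k).
\]
Indeed, the left side equals $|u-v|^2$ if $|v|\le k$, and is at least $(|u|-k)(|u|-|v|)$ if $|v|>k$. Note that $H_\tau$ no longer involves $q$. With $c=2L+1$, we multiply the inequality for $f'$ by $e^{ct}$ and integrate. This yields
\begin{equation}\label{level}
\tfrac12\mathcal D+\int_0^Te^{ct}\,\EE\big(\un_{\calN^c}b(r)H_\tau\big)dt\le C\tau^2\sigma^{1/4},\qquad\tau\ge1.
\end{equation}

{\bf 3rd step.} We average over $\tau$. Choose $\eta=2/(\Theta-1)$, so that
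\[
\int_1^\infty(s-1)(s-\Theta)s^{-3-\eta}ds=\frac1{1+\eta}\Big(\frac1\eta-\frac\Theta{2+\eta}\Big)=0.
\]
The integrand is negative on $(1,\Theta)$ and positive afterwards. Its integral over $(s_0,\infty)$ is thus nonnegative for every $s_0\ge1$. Since $k$ is proportional to $\tau$ and $u$ does not depend on $\tau$, the change of variable $s=|u|/k$ gives $\int_0^{\tau_*}H_\tau\tau^{\eta-1}d\tau\ge0$ for every $\tau_*$. As $H_\tau\le|u|^2$, it follows that
\[
\int_1^{\tau_*}H_\tau\,\tau^{\eta-1}d\tau\ge-|u|^2/\eta .
\]
Multiply \eqref{level} by $\tau^{\eta-1}$, integrate over $(1,\tau_*)$, and use \eqref{energy}:
\[
(\tau_*^\eta-1)\,\mathcal D\le C+C\tau_*^{2+\eta}\sigma^{1/4}.
\]
The choice $\tau_*=\sigma^{-1/16}$ concludes the proof.
\end{proof}

\section{Order of convergence}\label{sec:order}

\subsection{A first order expansion}

For any $X_0\in L^2$, let $p^\sigma$ solve
\begin{equation}\label{psigma}
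\pa_tp^\sigma=\EE'\Big(\big(A_\sigma+D^2V\big)([X])\,[p^\sigma]\Big),\qquad p^\sigma(T)=\nabla\varphi(X(T)).
\end{equation}
It is a function of $X_0$, and $\|p^\sigma\|\le C$. We fix $\gamma=\eta/512$.

\begin{proposition}\label{prop:exp}
For every approximate flow of size $h\le1$, with $\sigma=h^{1/16}$,
\[
\big|\EE\varphi(Y_N)-\EE\varphi(X(T))-\langle p^\sigma(0),Y_0-X_0\rangle\big|\le Ch^{(1+\gamma)/2}.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:strong} the left side is bounded, so we may take $h$ small. For fixed $\sigma$, the matrix $A_\sigma+D^2V$ is bounded and continuous. Hence $p^\sigma(0)$ depends continuously on $X_0$, and we may assume that $X_0$ takes finitely many values.

{\bf 1st step.} We linearize $K$ only where this is legitimate. Set
\[
\calN_t=\{|[\xi(t)]|>h^{1/4}\},\qquad B=\un_{\{r<2\sigma\}\cup\calN}\,\frac{F\otimes F}\Gamma+\un_\calN\,\mathrm{Id}.
\]
By Lemma \ref{lem:strong} and \eqref{coco}, this pair is admissible and $|B|\le C/h$. Let $p$ solve \eqref{adj}. Between the times $t^n$,
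\[
\frac d{dt}\langle\xi,p\rangle=-\frac12\EE\big((R_1+R_2)\cdot[p]\big),
\]
where, with $R_V=\nabla V(\tilde z)-\nabla V(z)-D^2V(z)[\xi]$ and $\chi=\chi(r/\sigma)$,
\[
R_1=\un_{\calN^c}\big(\chi F-A_\sigma(z)[\xi]+R_V\big),\qquad
R_2=(1-\chi\un_{\calN^c})F-B[\xi]+\un_\calN R_V.
\]
On $\calN^c$ we have $|\tilde z-z|\le\sigma/2$. Taylor's formula gives $|R_1|\le C\sigma^{-2}(h+h^{1/4}|[\xi]|)$, hence $\EE|R_1\cdot[p]|\le Ch^{5/8}$.

Next, $|F\cdot[\xi]|\le C\Gamma$ by \eqref{coco}, so $[\xi]\cdot B[\xi]\le C\Gamma+|[\xi]|^2$. Also $|R_V|\le C|[\xi]|$ on $\calN$. By the definition of $B$, each of the three terms of $R_2\cdot[p]$ is therefore bounded by
\[
C\big(\Gamma+|[\xi]|^2\big)^{1/2}\big([p]\cdot B[p]\big)^{1/2}.
\]
At time $t^n$, the jump of $\langle\xi,p\rangle$ is $\langle\zeta_n,p(t^n)-p(t^n-)\rangle$, by \eqref{approx} and \eqref{adj}. Finally, $\EE\varphi(Y_N)-\EE\varphi(X(T))=\langle\xi(T),p(T)\rangle+O(h)$. The Cauchy--Schwarz inequality, Lemma \ref{lem:strong} and Proposition \ref{prop:key} now give
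\begin{equation}\label{first}
\big|\EE\varphi(Y_N)-\EE\varphi(X(T))-\langle p(0),Y_0-X_0\rangle\big|\le Ch^{5/8}+Ch^{1/2}\sigma^{\eta/32}.
\end{equation}

{\bf 2nd step.} The state $p$ depends on the perturbation, and we must compare it with $p^\sigma$. For $s\in[0,1]$ let $B^s=sB+(1-s)\un_\calN A_\sigma(z)$. The pair $(\calN,B^s)$ is admissible, and its adjoint state $p_s$ satisfies $p_1=p$ and $p_0=p^\sigma$. The derivative $w=\pa_sp_s$ solves the same backward problem, with zero final value and the source $\EE'((B-\un_\calN A_\sigma)[p_s])$. With $s_*=s\wedge(1-s)$,
\[
\big|[w]\cdot(B-\un_\calN A_\sigma)[p_s]\big|\le\frac1{s_*}\big([w]\cdot B^s[w]\big)^{1/2}\big([p_s]\cdot B^s[p_s]\big)^{1/2}.
\]
In the energy estimate for $w$, the first factor is absorbed by the dissipation. Proposition \ref{prop:key} then gives $\|w(0)\|\le C\sigma^{\eta/32}/s_*$. Since the source has norm at most $C/h$, we also have $\|w(0)\|\le C/h$. Integrating the smaller of these bounds in $s$,
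\[
\|p(0)-p^\sigma(0)\|\le C\sigma^{\eta/32}\log(1/h)=Ch^\gamma\log(1/h).
\]
Together with \eqref{first}, this proves the proposition.
\end{proof}

\subsection{Proof of Theorems \ref{th:diff} and \ref{th:order} (i)}\label{ss:proof1}

Apply Proposition \ref{prop:exp} to the chain of Lemma \ref{lem:chain}, with final time $t^n$. We may suppose $\Delta x$ small, by Lemma \ref{lem:strong}. Since $|\langle p^\sigma(0),Y_0-X_0\rangle|\le C\sqrt d\,\Delta x$, Theorem \ref{th:order} (i) follows.

Now let $\|\xi_0\|^2<h\le1$. Take $Y_0=X_0+\xi_0$, $\zeta_n=0$ and a constant filtration, and let $\Delta t\to0$. By Lemma \ref{lem:strong}, $Y_N$ converges to the exact solution starting from $Y_0$. With $P_h=p^{\sigma}(0)$ and $\sigma=h^{1/16}$, we get
\[
|U(X_0+\xi_0)-U(X_0)-\langle P_h,\xi_0\rangle|\le Ch^{(1+\gamma)/2}.
\]
As $\xi_0$ is arbitrary, $\|P_h-P_{h'}\|\le Ch^{\gamma/2}$ for $h/2\le h'\le h$. So $P_h$ converges as $h\to0$ to a function $P$ of $X_0$, and $\|P_h-P\|\le Ch^{\gamma/2}$. Therefore
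\begin{equation}\label{taylor}
|U(X_0+\xi_0)-U(X_0)-\langle P,\xi_0\rangle|\le C\|\xi_0\|^{1+\gamma}.
\end{equation}
This also holds for $\|\xi_0\|\ge1$, because $U$ is Lipschitz. Thus $DU(X_0)=P$. For $\|\xi_1\|=\|\xi_0\|$, expand $U(X_0+\xi_0+\xi_1)$ both at $X_0$ and at $X_0+\xi_0$. This gives
\[
|\langle DU(X_0+\xi_0)-DU(X_0),\xi_1\rangle|\le C\|\xi_0\|^{1+\gamma},
\]
which proves Theorem \ref{th:diff}. \qed

\subsection{Proof of Theorem \ref{th:order} (ii)}\label{ss:one}

Here the adjoint equation obeys a maximum principle without truncation. The relevant condition on a potential is
\begin{equation}\label{Z}
|z|\,\big|D^3W(z)[e,e]\big|\le2D^2W(z)[e,e]+\Lambda|e|^2,\qquad z,e\in\RR^d,
\end{equation}
where $D^3W(z)[e,e]$ is the gradient in $z$ of $D^2W(z)[e,e]$.

{\bf 1st step.} Consider $|z|^\alpha/\alpha$ with $z\ne0$, and let $j=2-\alpha$. For $|e|=1$, let $c$ and $s$ be the cosine and sine of the angle between $e$ and $z$, and put $w=1-jc^2$. Then
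\[
D^2W[e,e]=|z|^{-j}w,\qquad|z|\,|D^3W[e,e]|=j|z|^{-j}\sqrt{w^2+4c^2s^2}.
\]
Since $w=s^2+(1-j)c^2\ge2|cs|\sqrt{1-j}$, condition \eqref{Z} holds with $\Lambda=0$ as soon as $j^2\le(4-j^2)(1-j)$. This is the case for $0\le j\le4/5$.

The smooth function $(\eps^2+|z|^2)^{\alpha/2}$ inherits this property, as a restriction of the same power in $\RR^{d+1}$. When $d=\alpha=1$ we use instead the even function vanishing at $0$ with derivative $\frac2\pi\arctan(z/\eps)$, which also satisfies \eqref{Z} with $\Lambda=0$.

Substitute these functions for $|x|^\alpha$ in {\bf(A4)}, and mollify $W_0$. We obtain smooth even potentials $W_\eps$ with bounded derivatives, which satisfy \eqref{Z} with a fixed $\Lambda\ge0$. Their gradients are uniformly bounded and converge pointwise to $\gW$. The corresponding flows satisfy
\[
\frac d{dt}\|X_\eps-X\|^2\le C\|X_\eps-X\|^2+\EE\big|(\nabla W_\eps-\gW)([X])\big|^2,
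\]
so they converge to $X$. It suffices to prove bounds for $W_\eps$ which are uniform in $\eps$.

{\bf 2nd step.} Let $\bar\rho$ be any piecewise continuous curve of probability measures, and let $\varphi\in C^2$ have bounded gradient and $|D^2\varphi|\le1$. Consider
\begin{equation}\label{dual}
\pa_t\psi(x)=\int\nabla W_\eps(x-y)\cdot\big(\nabla\psi(x)-\nabla\psi(y)\big)\bar\rho(t,dy),\qquad\psi(T)=\varphi.
\end{equation}
Picard iteration along the characteristics $\dot x=-\nabla W_\eps*\bar\rho$ provides a solution with bounded and continuous first and second space derivatives. We claim that
\begin{equation}\label{hess}
n_*:=\sup_{t\le T}e^{\Lambda t}\|D^2\psi(t)\|_\infty\le e^{\Lambda T}.
\end{equation}
Along a characteristic, let $\dot e=-Qe$, with $Q=D^2W_\eps*\bar\rho$. By \eqref{dual},
\[
\frac d{dt}\big(D^2\psi[e,e]\big)=\int D^3W_\eps(x-y)[e,e]\cdot\big(\nabla\psi(x)-\nabla\psi(y)\big)\bar\rho(dy).
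\]
By \eqref{Z}, the right side is bounded in absolute value by
\[
n_*e^{-\Lambda t}\big(2Q[e,e]+\Lambda|e|^2\big)=-n_*\frac d{dt}\big(e^{-\Lambda t}|e|^2\big).
\]
Take $|e(t)|=1$ and integrate from $t$ to $T$. We get
\[
e^{\Lambda t}|D^2\psi(t)[e,e]|\le\varsigma e^{\Lambda T}+(1-\varsigma)n_*,\qquad\varsigma=e^{\Lambda(t-T)}|e(T)|^2\le1.
\]
For fixed $\eps$, $\varsigma$ is bounded away from zero, and \eqref{hess} follows.

The equation \eqref{eq} is quadratic. So if $\rho$, $\rho'$ are two solutions for $W_\eps$ and $\bar\rho=\frac12(\rho+\rho')$, then $\int\psi\,d(\rho-\rho')$ is constant in time. This and \eqref{hess} prove \eqref{zol}.

{\bf 3rd step.} We prove that any approximate flow of size $h\le1$ satisfies
\begin{equation}\label{one}
|\EE\varphi(Y_N)-\EE\varphi(X(T))|\le C\big(\|Y_0-X_0\|+h\big)
\end{equation}
for test functions $\varphi$. Translating $X$ costs at most $\|Y_0-X_0\|$, so we may assume $\EE Y_0=\EE X_0$. Let $\tilde Y(t)=Y_n+(t-t^n)a_n$ on $[t^n,t^{n+1})$, and solve \eqref{dual} with $\bar\rho$ the average of the laws of $\tilde Y$ and $X_\eps$. We follow $E(t)=\EE\psi(t,\tilde Y)-\EE\psi(t,X_\eps)$.

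Affine functions do not contribute to $E(0)$, so \eqref{hess} gives $|E(0)|\le C(\|Y_0-X_0\|+h)$. As $\zeta_n$ is conditionally centered, the jumps of $E$ add up to at most $Ch$. Between jumps,
\[
|E'(t)|=\tfrac12\Big|\EE\Big(\big(\nabla W_\eps([\tilde Y])-\gW([Y_n])\big)\cdot[\nabla\psi(\tilde Y)]\Big)\Big|
\le C\,\EE\Big(\big|\nabla W_\eps([\tilde Y])-\gW([Y_n])\big|\,|[\tilde Y]|\Big).
\]
Since $|D^2W(z)|\le C(1+1/|z|)$ and $\gW$ is bounded,
\[
|\gW(z)-\gW(z')|\,|z|\le C|z-z'|(1+|z|).
\]
Letting $\eps\to0$, the total contribution of $E'$ is at most $C\Delta t$. This proves \eqref{one}, and Lemma \ref{lem:chain} completes the proof. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{cor}.} (a) Let $X_0'$ have law $\rho^{ini}$, and let $X_0$ be its conditional expectation given its cell. Then $\|X_0'-X_0\|\le\sqrt d\,\Delta x$, and $X_0'-X_0$ is orthogonal to all functions of $X_0$. We apply \eqref{taylor} in case (i). In case (ii) we apply \eqref{zol}, the initial distance being at most $\frac12\|X_0'-X_0\|^2$.

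(b) Take $Y_0=X_0$, and let $\zeta_n$ be $\sqrt{2\nu}$ times the increments of a Brownian motion. For $\Delta t\le\nu$, this is an approximate flow of size $C\nu$. As $\Delta t\to0$ it converges, by the computation of Lemma \ref{lem:strong}, to the McKean--Vlasov diffusion whose law solves the viscous equation. We apply Proposition \ref{prop:exp} or \eqref{one}. \qed

\section{Unstructured mesh}\label{sec:mesh}

The grid was used only in Lemma \ref{lem:chain}. Consider now a conformal simplicial mesh with edges at most $\Delta x\le1$ and heights at least $\hbar$, and assume $w_\infty\Delta t\le\hbar$. In the forward semi-Lagrangian scheme of \cite{DLV}, the initial mass of each simplex is given to one of its vertices. At each step, the mass at a node $x_i$ is moved to $x_i+\Delta t\,a_i^n$, and is then shared among the vertices of the simplex containing this point, according to barycentric coordinates.

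\begin{theorem}
For this scheme, the error estimates of Theorem \ref{th:order} hold with $\Delta x$ replaced by $\Delta x^2/\hbar$. In particular, the orders are unchanged on meshes with $\Delta x/\hbar$ bounded.
\end{theorem}

\begin{proof}
Use the barycentric coordinates as transition probabilities. The resulting chain satisfies \eqref{approx} and $|Y_0-X_0|\le\Delta x$. It leaves its node with probability at most $w_\infty\Delta t/\hbar$, and then moves by at most $\Delta x$. So $\|\zeta_n\|^2\le w_\infty\Delta t\,\Delta x^2/\hbar$, and the size is at most $C\Delta x^2/\hbar$. We apply Proposition \ref{prop:exp} or \eqref{one} when this size is at most $1$, and Lemma \ref{lem:strong} otherwise.
\end{proof}

\section{Illustrations}\label{sec:ex}

\subsection{The flow is not differentiable}

Take $W=|x|$ and two masses $1/2$ at distance $z_0$. Their distance at time $T$ is $(z_0-T)^+$, so $X_0\mapsto X(T)$ has a corner at $z_0=T$. Because the center of mass is conserved, a smooth observable sees this distance only at second order. Theorem \ref{th:diff} shows that a gain of this kind survives any accumulation of collisions.

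\subsection{Optimality of order $1/2$ under (A0)--(A3) alone}

\begin{proposition}
In dimension one, there are a convex potential satisfying {\bf(A0)--(A3)}, an initial datum and a test function for which the weak error of \eqref{scheme} at time $1$ is not $O(\Delta x^{\beta})$ for any $\beta>1/2$.
\end{proposition}

\begin{proof}
Let $W'$ be odd, continuous and nondecreasing, with $W'=0$ on $[0,1/2]$, $W'=1$ on $[1,\infty)$, and $W'(1-s)=1-1/|\log s|$ for small $s>0$. Take $X_0=\pm1$ with equal probabilities, so that $X(t)=X_0(1-t/2)$ for $t\le1$. Let $\Delta x=h$ with $1/h$ an integer, $\Delta t=h/4$ and $N\Delta t=1$. The proof of Lemma \ref{lem:strong}, with $K$ replaced by $W'$, gives $\|Y_n-X(t^n)\|^2\le Ch$.

Let $Y^+$ and $Y^-$ be independent copies of the chain conditioned on $X_0=1$ and $X_0=-1$, and let $Z_n=Y_n^+-Y_n^-$. For a test function equal to $x^2/2$ on $[-1/2,1/2]$, the weak error is $\mathcal E/2+O(h)$, where
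\[
\mathcal E=\EE\big(X_0(Y_N-X(1))\big)=\frac{\Delta t}2\sum_{n<N}\EE\big(1-W'(Z_n)\big).
\]
All the terms of this sum are nonnegative.

Suppose that $\mathcal E=O(h^\beta)$ with $\beta>1/2$. By Chebyshev's inequality, the interaction within each of the two groups contributes $O(h)$ to $\EE|a_n|$. Hence $\sum_n\Delta t\,\EE|a_n+X_0/2|=o(\sqrt h)$. The martingale central limit theorem then shows that $(Z_n-2+t^n)/\sqrt h$ converges in law to a nondegenerate centered Gaussian whenever $h\to0$ and $t^n\to1$. So $\PP(Z_n\le1-\sqrt h)\ge c>0$ for $1-\sqrt h\le t^n\le1$ and small $h$. This gives $\mathcal E\ge c'\sqrt h/|\log h|$, a contradiction.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BCL} A.L. Bertozzi, J.A. Carrillo, T. Laurent, {\it Blow-up in multidimensional aggregation equations with mildly singular interaction kernels}, Nonlinearity {\bf 22} (2009), 683--710.

\bibitem{BJ} F. Bouchut, F. James, {\it Differentiability with respect to initial data for a scalar conservation law}, in Hyperbolic Problems: Theory, Numerics, Applications, Birkh\"auser, 1999.

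\bibitem{BG} A. Bressan, G. Guerra, {\it Shift-differentiability of the flow generated by a conservation law}, Discrete Contin. Dyn. Syst. {\bf 3} (1997), 35--58.

\bibitem{BLPR} R. Buckdahn, J. Li, S. Peng, C. Rainer, {\it Mean-field stochastic differential equations and associated PDEs}, Ann. Probab. {\bf 45} (2017), 824--878.

\bibitem{CDFLS} J.A. Carrillo, M. Di Francesco, A. Figalli, T. Laurent, D. Slep\v cev, {\it Global-in-time weak measure solutions and finite-time aggregation for nonlocal interaction equations}, Duke Math. J. {\bf 156} (2011), 229--271.

\bibitem{CFS} J.A. Carrillo, U.S. Fjordholm, S. Solem, {\it A second-order numerical method for the aggregation equations}, Math. Comp. {\bf 90} (2021), 103--139.

\bibitem{CGS} J.A. Carrillo, P. Gwiazda, J. Skrzeczkowski, {\it A new formula for the Wasserstein distance between solutions to (nonlinear) continuity equations}, arXiv:2603.25634.

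\bibitem{CJLV} J.A. Carrillo, F. James, F. Lagouti\`ere, N. Vauchelet, {\it The Filippov characteristic flow for the aggregation equation with mildly singular potentials}, J. Differential Equations {\bf 260} (2016), 304--338.

\bibitem{CF} P.-E. Chaudru de Raynal, N. Frikha, {\it From the backward Kolmogorov PDE on the Wasserstein space to propagation of chaos for McKean--Vlasov SDEs}, J. Math. Pures Appl. {\bf 156} (2021), 1--124.

\bibitem{CB} K. Craig, A.L. Bertozzi, {\it A blob method for the aggregation equation}, Math. Comp. {\bf 85} (2016), 1681--1717.

\bibitem{DL} F. Delarue, F. Lagouti\`ere, {\it Probabilistic analysis of the upwind scheme for transport equations}, Arch. Ration. Mech. Anal. {\bf 199} (2011), 229--268.

\bibitem{DLV} F. Delarue, F. Lagouti\`ere, N. Vauchelet, {\it Convergence analysis of upwind type schemes for the aggregation equation with pointy potential}, Ann. H. Lebesgue {\bf 3} (2020), 217--260; arXiv:1709.09416.

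\bibitem{FLTV} B. Fabr\`eges, F. Lagouti\`ere, S. Tran Tien, N. Vauchelet, {\it Relaxation limit of the aggregation equation with pointy potential}, arXiv:2105.13820.

\bibitem{HST} A. Hraivoronska, A. Schlichting, O. Tse, {\it Variational convergence of the Scharfetter--Gummel scheme to the aggregation-diffusion equation and vanishing diffusion limit}, arXiv:2306.02226.

\bibitem{JV} F. James, N. Vauchelet, {\it Chemotaxis: from kinetic equations to aggregate dynamics}, NoDEA {\bf 20} (2013), 101--127.

\bibitem{KNV} A. Kiselev, F. Nazarov, A. Volberg, {\it Global well-posedness for the critical 2D dissipative quasi-geostrophic equation}, Invent. Math. {\bf 167} (2007), 445--453.

\bibitem{KMS} T. Kuusi, G. Mingione, Y. Sire, {\it Nonlocal self-improving properties}, Anal. PDE {\bf 8} (2015), 57--114.

\bibitem{LST} F. Lagouti\`ere, F. Santambrogio, S. Tran Tien, {\it Vanishing viscosity limit for aggregation-diffusion equations}, J. \'Ec. polytech. Math. {\bf 11} (2024).

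\bibitem{Lewis} J.L. Lewis, {\it On very weak solutions of certain elliptic systems}, Comm. Partial Differential Equations {\bf 18} (1993), 1515--1537.

\bibitem{Meyers} N.G. Meyers, {\it An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations}, Ann. Scuola Norm. Sup. Pisa {\bf 17} (1963), 189--206.

\bibitem{NT} H. Nessyahu, E. Tadmor, {\it The convergence rate of approximate solutions for nonlinear scalar conservation laws}, SIAM J. Numer. Anal. {\bf 29} (1992), 1505--1519.

\bibitem{TT} D. Talay, L. Tubaro, {\it Expansion of the global error for numerical schemes solving stochastic differential equations}, Stochastic Anal. Appl. {\bf 8} (1990), 483--509.

\bibitem{Ulbrich} S. Ulbrich, {\it A sensitivity and adjoint calculus for discontinuous solutions of hyperbolic conservation laws with source terms}, SIAM J. Control Optim. {\bf 41} (2002), 740--797.

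\bibitem{Zol} V.M. Zolotarev, {\it Metric distances in spaces of random variables and their distributions}, Math. USSR-Sb. {\bf 30} (1976), 373--401.

\end{thebibliography}

\end{document}
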